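\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{Var}
\def \P {\mathbb{P}}
\def \E {\mathbb{E}}
\def \D {\Delta}
\def \e {\epsilon}

\title{A second-order gain for the bipartite independence number and balanced coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We improve the known bounds in two extremal problems on bipartite graphs. First, a bipartite graph with large average degree $D$ and sufficiently many vertices, $n$ on each side, has an independent set with
$\left(\log D+(\frac12-\e)(\log\log D)^2\right)\frac nD$
vertices on each side. Second, a large balanced bipartite graph of maximum degree $\D$ splits into at most $\D/\left(\log \D+(\frac12-\e)(\log\log \D)^2\right)$ balanced independent sets. These results strengthen two theorems of Chakraborti, although the leading constants are unchanged. For the first problem we also obtain a gain of $(1-o(1))\log\log D$ whenever the edge density is bounded away from one. It follows that the bipartite Ramsey number of $K_{t,t}$ is at most $2^t/t^{1-o(1)}$, improving the recent $O(2^t)$ bounds of Mubayi and of Person.
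\end{abstract}

\section{Introduction}

This paper concerns bipartite versions of two classical questions: how large an independent set is forced by the average degree, and how many colors are needed for a given maximum degree. In a bipartite graph these questions become interesting once each independent set must meet the two sides equally. The first is then the problem of Zarankiewicz for the bipartite complement.

Let $G=(U\cup V,E)$ be a bipartite graph with a fixed bipartition. It is \emph{balanced} if $|U|=|V|$. A \emph{bi-hole} of size $t$ consists of $t$-element sets $X\subseteq U$ and $Y\subseteq V$ with no edge between them. The following is our main result.

\begin{theorem}\label{main}
For each $\e>0$, there exists $D_0=D_0(\e)$ with the following property. If $D\ge D_0$ and $n\ge D^{3(\log\log D)^2}$, then every bipartite graph with $n$ vertices on each side and at most $Dn$ edges has a bi-hole of size at least
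$$\left(\log D+\Big(\frac12-\e\Big)(\log\log D)^2\right)\frac nD .$$
\end{theorem}

Axenovich, Sereni, Snyder, and Weber \cite{ASSW} found the order of magnitude $\frac{\log D}{D}n$ when the degrees on one side are at most $D$. They also showed that random graphs give the upper bound $(2+o(1))\frac{\log D}{D}n$. Ehard, Mohr, and Rautenbach \cite{EMR} extended the order of magnitude to the average degree. To our knowledge, the best previous lower bound for large $n$ is the following.

\begin{theorem}[Chakraborti \cite{Ch}]\label{old}
If $\e>0$, $D\ge D_0(\e)$ and $n\ge N_0(D)$, then every bipartite graph with $n$ vertices on each side and average degree $D$ has a bi-hole of size $(1-\e)\frac{\log D}{D}n$.
\end{theorem}

Its proof samples $X$ at random and takes $Y$ to be the set of non-neighbors of $X$. On a large regular graph, the best sampling probability yields about $(\log D-\log\log D)\frac nD$. Thus Theorem~\ref{main} removes the factor $1-\e$, and it also changes both the sign and the order of the second term.

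Dhawan \cite{Dh} proved that Theorem~\ref{old} needs only $n\ge C(\e)D$. Our next theorem improves the bound throughout this range, and it covers dense graphs as well.

\begin{theorem}\label{alln}
For each $0<\e<1$, there exists $D_0=D_0(\e)$ with the following property. If $D_0\le D\le(1-\e)n$, then every bipartite graph with $n$ vertices on each side and at most $Dn$ edges has a bi-hole of size at least
$$\frac{\log D+\log\log D-11\log\log\log D}{-\log(1-D/n)} .$$
\end{theorem}

In particular, the size is at least $(\log D+(1-o(1))\log\log D)\frac nD$ as soon as $n\ge D\log D$. The dense case has a consequence in Ramsey theory. Let $b_r(t)$ be the least $n$ such that every $r$-coloring of the edges of $K_{n,n}$ has a monochromatic $K_{t,t}$. The K\H{o}v\'ari--S\'os--Tur\'an argument \cite{KST} gives $b_2(t)=O(t2^t)$, and Conlon \cite{Co} proved $b_2(t)=O(2^t\log t)$. Recently Mubayi \cite{Mu} and Person \cite{Pe} independently obtained $b_r(t)=O(r^t)$ for fixed $r$. We save almost another factor of $t$.

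\begin{corollary}\label{ramsey}
For each $r\ge2$ and all sufficiently large $t$,
$$b_r(t)\le \frac{3(\log t)^{11}}{t}\, r^t .$$
\end{corollary}

We now move on to coloring. For a balanced bipartite graph $G$, let $\chi_B(G)$ be the least number of bi-holes that partition its vertex set. Feige and Kogan \cite{FK} proved that $\chi_B(G)=O(\D/\log \D)$ for large graphs of maximum degree $\D$, and the constant was later improved as follows.

\begin{theorem}[Chakraborti \cite{Ch}]\label{oldcolor}
If $\e>0$, $\D\ge \D_0(\e)$ and $n\ge N_0(\D)$, then every bipartite graph $G$ with $n$ vertices on each side and maximum degree $\D$ satisfies $\chi_B(G)\le(1+\e)\frac{\D}{\log \D}$.
\end{theorem}

The entire gain of Theorem~\ref{main} carries over to this problem.

\begin{theorem}\label{color}
For each $0<\e<\frac12$, there exists $\D_0=\D_0(\e)$ with the following property. If $\D\ge \D_0$ and $n\ge \D^{4(\log\log \D)^2}$, then every bipartite graph $G$ with $n$ vertices on each side and maximum degree at most $\D$ satisfies
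$$\chi_B(G)\le\frac{\D}{\log \D+(\frac12-\e)(\log\log \D)^2}.$$
\end{theorem}

We do not close the gap of a factor of $2$ between these bounds and the ones given by random graphs. We return to this point in the concluding remarks.

The proofs rest on an exchange. We first make $X$ too large. We then add to $Y$ vertices with unusually few neighbors in $X$, and delete those neighbors. Theorem~\ref{alln} uses one such exchange. Theorem~\ref{main} uses about $\frac12(\log\log D)^2$ of them, in a randomized form of the classical minimum-degree greedy algorithm. The difficulty is to show that, in an arbitrary graph, suitable vertices are still available after many rounds. We arrange for the whole procedure to be monotone, which reduces this to a lower tail estimate for positively correlated variables (Lemma~\ref{tail}).
\medskip

\noindent\textbf{Organization.} Section~2 collects our tools. Section~3 proves Theorem~\ref{main}, and Section~4 proves Theorem~\ref{alln} and Corollary~\ref{ramsey}. In Section~5 we derive Theorem~\ref{color} from two claims, whose proofs are given in Section~6. Section~7 discusses what remains open.

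All logarithms are natural. We write $N(S)$ for the set of vertices with a neighbor in $S$, and $e(A,B)$ for the number of edges between $A$ and $B$. We also use $(a)_k=a(a-1)\cdots(a-k+1)$ and $a_+=\max\{a,0\}$.

\section{Preliminaries}

By \emph{coins} we mean finitely many independent $\{0,1\}$-valued random variables, which may have different biases. Besides the inequalities of Markov, Chebyshev and Jensen, we need the following correlation inequality. It was used for balanced independent sets of hypergraphs in \cite{Dh}.

\begin{lemma}[Harris's inequality \cite{H60}]\label{harris}
If $A_1,\ldots,A_m$ are decreasing events determined by a family of coins, then $\P[A_1\cap\cdots\cap A_m]\ge\prod_{i=1}^m\P[A_i]$.
\end{lemma}

For a sum $S$ of increasing indicators with small means, this inequality says that $\P[S=0]$ is essentially at least the corresponding Poisson probability. We need a similar statement for $\P[S\le j]$, with no assumption on the strength of the dependence. For related lower bounds on lower tails, see Janson and Warnke \cite{JW}.

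\begin{lemma}\label{tail}
The following holds for all sufficiently large $\mu$. Let $S=I_1+\cdots+I_m$, where each $I_k$ is an increasing $\{0,1\}$-valued function of a family of coins. Suppose that $\E(I_k)\le1/\mu$ for all $k$ and that $\E(S)\le\mu-1$. Then, for every integer $j$ with $1\le j\le\mu/\log^2\mu$,
$$\P[S\le j]\ge e^{-\mu}\left(\frac{\mu}{j\log^2\mu}\right)^j .$$
\end{lemma}

\begin{proof}
Put $\beta=\mu/(j\log^2\mu)$, so that $1\le\beta\le\mu$. Give the index $k$ the weight $w_k=-\log(1-\E(I_k))$. Then $\E(I_k)\le w_k\le(1+1/\mu)\E(I_k)$, so each weight is at most $0.1$ and the total weight is at most $\mu$. We add new independent indicators of mean at most $1/\mu$ until the total weight is exactly $\mu$; this can only decrease $\P[S\le j]$. For a set $A$ of indices, write $S_A=\sum_{k\in A}I_k$ and $w(A)=\sum_{k\in A}w_k$. Lemma~\ref{harris} gives
\begin{equation}\label{zero}
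\P[S_A=0]\ge e^{-w(A)}.
\end{equation}

Greedily form at least $\mu$ disjoint sets of indices, each of weight between $0.4$ and $0.5$, and call them \emph{cells}. Let $K=\lceil12j\log\mu\rceil$ and $b=\lfloor\mu/K\rfloor$. Since $\mu$ is large, $b\ge\mu/(14j\log\mu)$, and hence $0.09b\ge\beta$. Form $K$ disjoint \emph{blocks}, each the union of $b$ cells. Call a block $B$ \emph{rich} if $\P[S_B=0]\ge1.1e^{-w(B)}$.

Suppose that $B$ is not rich, and let $C$ be one of its cells. Markov's inequality gives $\P[S_C\le1]\ge1-w(C)/2$. By Lemma~\ref{harris} and \eqref{zero},
$$\P[S_{B\setminus C}=0,\ S_C\le1]\ge e^{-w(B)}\,e^{w(C)}\left(1-\frac{w(C)}2\right)\ge1.19e^{-w(B)},$$
because $e^w(1-w/2)$ increases on $[0,1]$ and $0.8e^{0.4}>1.19$. Subtracting $\P[S_B=0]$, we get $\P[S_{B\setminus C}=0,\ S_C=1]\ge0.09e^{-w(B)}$. These events are disjoint for the $b$ cells of $B$, so
\begin{equation}\label{one}
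\P[S_B\le1]\ge\beta e^{-w(B)}.
\end{equation}

If at least $j$ blocks are not rich, apply \eqref{one} to $j$ of them and \eqref{zero} to the set of all other indices. Lemma~\ref{harris} then gives $\P[S\le j]\ge\beta^je^{-\mu}$. Otherwise at least $11j\log\mu$ blocks are rich, and in the same way
$$\P[S=0]\ge1.1^{11j\log\mu}e^{-\mu}\ge\mu^je^{-\mu}\ge\beta^je^{-\mu}.\qedhere$$
\end{proof}

Our last tool is the counting argument of \cite{KST}, with an error term suited to all densities. Let $0<p\le1-\e$ and $\lambda=-\log(1-p)$, so that $p\le\lambda\le p/\e$. For $0\le\eta\le\e/2$, we have
\begin{equation}\label{base}
1-(1+\eta)p\ge e^{-\lambda(1+2\eta/\e)}.
\end{equation}
Indeed, the left side equals $e^{-\lambda}(1-y)$ with $y=\frac{\eta p}{1-p}\le\min\{\frac12,\frac{\eta\lambda}{\e}\}$, and $1-y\ge e^{-2y}$.

\begin{lemma}\label{kst}
Let $p$ and $\lambda$ be as above, and let $0<\eta\le\e/6$. Suppose that $A$ and $B$ are nonempty sets on opposite sides of a bipartite graph and that $e(A,B)\le(1+\eta)p|A||B|$. Then, for each positive integer $k\le\eta|A|$, some $k$-element set $A'\subseteq A$ satisfies
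$$|B\setminus N(A')|\ge|B|\,e^{-\lambda k(1+6\eta/\e)}.$$
\end{lemma}

\begin{proof}
Choose $A'$ uniformly at random. A vertex $v\in B$ with $p_v|A|$ neighbors in $A$ lies outside $N(A')$ with probability
$$\prod_{i=0}^{k-1}\left(1-\frac{p_v|A|}{|A|-i}\right)_+\ge\left(1-\frac{p_v}{1-\eta}\right)_+^k .$$
The right side is convex and nonincreasing in $p_v$, and $\frac{1+\eta}{1-\eta}\le1+3\eta$. By Jensen's inequality, $\E|B\setminus N(A')|\ge|B|(1-(1+3\eta)p)^k$. Now apply \eqref{base}.
\end{proof}

\section{Finding large bi-holes in sparse graphs}

In this section we prove Theorem~\ref{main}. Let $G=(U\cup V,E)$ satisfy its hypotheses, with $D$ large, and put
$$\ell=\log D,\qquad L=\log\ell,\qquad \nu=n/D .$$

Here is the heuristic behind the parameters. If $X$ is a random set of size $(\ell+x)\nu$, we expect to find $\nu$ vertices of $V$ with only about $x/\log(\ell/x)$ neighbors in $X$. Adding them to $Y$ lowers $x$ by this amount. The number of times we can do so is about $\int\log(\ell/x)\frac{dx}{x}\approx\frac12L^2$. Accordingly, define
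$$T=\left\lfloor\tfrac12(L-6\log L)^2\right\rfloor,\qquad x_i=\frac{\ell}{L^3}\,e^{-\sqrt{2i}},\qquad j_i=\left\lfloor\frac{x_i}{\sqrt{2i}+3}\right\rfloor .$$
For $0\le i\le T$, we have
\begin{equation}\label{param}
L^3\le x_i\le\frac{\ell}{L^3},\qquad \sqrt{2i}+5\le L,\qquad x_i-x_{i+1}\ge j_i\ge1 .
\end{equation}
To see that $x_i-x_{i+1}\ge j_i$, note that $\delta=\sqrt{2i+2}-\sqrt{2i}\ge1/(\sqrt{2i}+2)$ and $1-e^{-\delta}\ge\delta/(1+\delta)$.

Let $U_0$ be the set of vertices in $U$ of degree at most $(1+1/\ell)D$, and let $V_0$ be the set of vertices in $V$ of degree at most $\ell^2D$. Counting edges gives $|U_0|\ge n/(\ell+1)$ and $|V_0|\ge(1-\ell^{-2})n$. From now on we work in the graph induced by $U_0\cup V_0$.

In rounds $0,1,\ldots,T$ we toss new coins at the vertices. They define random sets $U_0\supseteq X_0\supseteq\cdots\supseteq X_T$ and $Y_0,\ldots,Y_T\subseteq V_0$ with the following properties.
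\begin{itemize}
\item[(A)] There is no edge between $X_i$ and $Y_i$.
\item[(B)] $\E|X_i|=(\ell+x_i)\nu$.
\item[(C)] For each $u\in U_0$, the event $u\in X_i$ is increasing in the coins.
\item[(D)] Whether a vertex belongs to $X_i$ or $Y_i$ depends only on the coins within distance $2i+1$ of it.
\end{itemize}
The biases in each round are computed from the \emph{distribution} of the earlier rounds, and never from their outcome. All the coins are therefore independent.

\medskip
\noindent\textbf{Round $0$.} Each $v\in V_0$ tosses a coin that shows $0$ with probability $\pi=(\ell-3L)/D$. Let $Y_0$ be the set of vertices whose coin shows $0$. Put $\theta=(\ell+x_0)\nu/|U_0|$. For every $u\in U_0$,
$$\P[u\notin N(Y_0)]\ge(1-\pi)^{(1+1/\ell)D}\ge\frac{e^{-2}\ell^3}{D}\ge\frac{2\ell(\ell+1)}{D}\ge\theta .$$
Each $u\in U_0$ tosses a coin that shows $1$ with probability $\theta/\P[u\notin N(Y_0)]$. Let $X_0$ consist of the vertices outside $N(Y_0)$ whose coin shows $1$. Then $\P[u\in X_0]=\theta$ for every $u\in U_0$, and (A)--(D) hold for $i=0$.

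\medskip
Now suppose that rounds $0,\ldots,i$ have been defined, where $i<T$. Each round after round $0$ draws its vertices from a deterministic \emph{pool}. Let $P_1,\ldots,P_i\subseteq V_0$ be the pools used so far, each of size $\lceil n/\ell^2\rceil$.

\begin{claim}\label{pool}
There is a set $P_{i+1}\subseteq V_0\setminus(P_1\cup\cdots\cup P_i)$ of size $\lceil n/\ell^2\rceil$ such that
$$\P\big[|N(v)\cap X_i|\le j_i\big]\ge\frac{\ell^2}{D}\qquad\text{for every }v\in P_{i+1}.$$
\end{claim}

\begin{proof}
By (B) and the degree bound in $U_0$,
$$\sum_{v\in V_0}\E|N(v)\cap X_i|\le\left(1+\frac1\ell\right)D(\ell+x_i)\nu\le(\ell+x_i+2)n .$$
So at most $(1-\frac1{3\ell})n$ vertices $v\in V_0$ have $\E|N(v)\cap X_i|>\ell+x_i+3$. The earlier pools contain at most $L^2n/\ell^2$ vertices. This leaves at least $\frac{n}{3\ell}-\frac{(L^2+1)n}{\ell^2}$ vertices of $V_0$, and we take $P_{i+1}$ among them.

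Fix $v\in P_{i+1}$, and put $\mu=\ell+x_i+4$ and $\sigma=\sqrt{2i}$. The variable $|N(v)\cap X_i|$ has mean at most $\mu-1$. By (C), it is a sum of increasing indicators, each of mean at most $\theta\le1/\mu$. Moreover,
$$\frac{\mu}{j_i\log^2\mu}\ge\frac{\ell}{2L^2x_i}=\frac L2\,e^{\sigma}\ge e^{\sigma+5}.$$
Lemma~\ref{tail} therefore shows that the probability in question is at least $e^{-\mu+j_i(\sigma+5)}$. By \eqref{param},
$$j_i(\sigma+5)\ge\left(\frac{x_i}{\sigma+3}-1\right)(\sigma+5)\ge x_i+\frac{2x_i}{L}-L\ge x_i+2L+4 .$$
The probability is thus at least $e^{-\ell+2L}=\ell^2/D$.
\end{proof}

\noindent\textbf{Round $i+1$.} Each $v\in P_{i+1}$ tosses a coin. Let $Y_{i+1}$ consist of those $v\in P_{i+1}$ whose coin shows $0$ and which have at most $j_i$ neighbors in $X_i$. Since $\nu/|P_{i+1}|\le\ell^2/D$, Claim~\ref{pool} lets us choose the biases so that $\P[v\in Y_{i+1}]=\nu/|P_{i+1}|$ for every $v\in P_{i+1}$. Then $\E|Y_{i+1}|=\nu$, and by \eqref{param},
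$$\E|X_i\setminus N(Y_{i+1})|\ge\E|X_i|-j_i\,\E|Y_{i+1}|\ge(\ell+x_{i+1})\nu .$$
Next, each $u\in U_0$ tosses a coin, and $X_{i+1}$ consists of the vertices of $X_i\setminus N(Y_{i+1})$ whose coin shows $1$. We choose the common bias of these coins so that (B) holds.

Properties (A) and (D) are immediate. For (C), observe that $u\in X_{i+1}$ exactly when
\begin{itemize}
\item $u\in X_i$ and the new coin of $u$ shows $1$, and
\item for every $v\in N(u)\cap P_{i+1}$, the new coin of $v$ shows $1$ or $|N(v)\cap X_i|>j_i$.
\end{itemize}
Each of these conditions is increasing, by (C) for $X_i$. This is a discrete instance of the principle that monotone dynamics preserve positive correlations \cite{H77}.

\medskip
Finally, let $X=X_T$ and $Y=Y_0\cup\cdots\cup Y_T$. By (A), no edge joins $X$ to $Y$.

\begin{claim}\label{sizes}
With positive probability, $|X|\ge(\ell+L^3-1)\nu$ and $|Y|\ge(\ell+T-3L-2)\nu$.
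\end{claim}

\begin{proof}
By (B) and \eqref{param}, $\E|X|\ge(\ell+L^3)\nu$. Since the pools are disjoint,
$$\E|Y|\ge\pi\,|V_0\setminus(P_1\cup\cdots\cup P_T)|+T\nu\ge(\ell-3L-1+T)\nu .$$
Each of $|X|$ and $|Y|$ is a sum of at most $n$ indicators, one for each vertex. By (D), two of these are independent when their vertices are at distance more than $4T+2$. All degrees are at most $\ell^2D$, and $4T+2\le2L^2$. Hence
$$\Var(|X|),\ \Var(|Y|)\le2n(\ell^2D)^{2L^2}\le nD^{2.5L^2}.$$
By Chebyshev's inequality, each of the two variables deviates from its mean by $\nu$ or more with probability at most $D^{2.5L^2+2}/n<1/3$.
\end{proof}

Since $T-3L-2=\frac12L^2-O(L\log L)$, Claim~\ref{sizes} completes the proof of Theorem~\ref{main}.\qed

\section{Finding large bi-holes at every density}

For small $n$ the concentration argument above is not available. We therefore make a single exchange, and fix each set before choosing the next. As in the proofs of Conlon \cite{Co} and Person \cite{Pe}, we alternate between the two sides. The new feature is that we keep a supply of vertices having a few neighbors in the first set chosen.

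\begin{proof}[Proof of Theorem~\ref{alln}]
Put
$$p=\frac Dn,\qquad \lambda=-\log(1-p),\qquad \nu=\frac1\lambda,\qquad \ell=\log D,\qquad L=\log\ell .$$
Implicit constants may depend on $\e$, and $D$ is large in terms of $\e$. We have $\e n/D\le\nu\le n/D$. In particular $\nu\ge\e$, so rounding errors are $O(\nu)$. We seek a bi-hole of size $t=\lceil(\ell+L-11\log L)\nu\rceil$.

Let $d=\lfloor(1+1/\ell)D\rfloor$, so that $D\le d\le n$. The set $V_0$ of vertices in $V$ of degree at most $d$ has at least $n/(\ell+1)$ elements. Adding edges creates no bi-holes, so we may assume that every vertex of $V_0$ has degree exactly $d$.

\medskip
\noindent\textbf{Step 1: the supply.} Let $j=\lceil L\rceil$ and $s=\lfloor(\ell-L^2)\nu\rfloor$. Then $sp\ge\e\ell/2$, $s\le\ell n/D$ and $d/(n-s)\le(1+2/\ell)p$. Choose an $s$-element set $X_1\subseteq U$ uniformly at random, and let $W$ be the set of vertices in $V_0$ with exactly $j$ neighbors in $X_1$. Each vertex of $V_0$ lies in $W$ with probability
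\begin{align*}
\binom sj\frac{(d)_j}{(n)_j}\cdot\frac{(n-d)_{s-j}}{(n-j)_{s-j}}
&\ge\left(\frac{sp}{2j}\right)^j\left(1-\frac d{n-s}\right)^s\\
&\ge e^{L^2-L\log L-O(L)}\cdot e^{-\ell+L^2-O(1)},
\end{align*}
where we used \eqref{base}. We can therefore fix $X_1$ so that
\begin{equation}\label{supply}
|W|\ge\nu\, e^{2L^2-L\log L-O(L)}.
\end{equation}
Let $U^*$ consist of $\lceil n/L^2\rceil$ vertices of $U\setminus X_1$ with the fewest neighbors in $W$. Exactly $d|W|$ edges meet $W$, so
\begin{equation}\label{average}
e(U^*,W)\le\frac{d|W|}{n-s}|U^*|\le\left(1+\frac2\ell\right)p|U^*||W| .
\end{equation}
Comparing a vertex $u\in U^*$ with the vertices of $U\setminus(X_1\cup U^*)$, we also get
\begin{equation}\label{maximum}
|N(u)\cap W|\le\frac{d|W|}{n-s-|U^*|}\le\left(1+\frac2{L^2}\right)p|W| .
\end{equation}

\noindent\textbf{Step 2: most of the second side.} Choose $R\subseteq X_1$ of size $r=\lceil\nu\rceil+j=O(L\nu)$ uniformly at random, and let $W_R=\{v\in W:N(v)\cap X_1\subseteq R\}$. Every vertex of $W$ lies in $W_R$ with the same probability $(r)_j/(s)_j\ge(\nu/s)^j\ge\ell^{-j}$. Thus $\E|W_R|\ge\ell^4\nu$ by \eqref{supply}, and \eqref{average} gives
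$$\E\left(|W_R|-\frac{e(U^*,W_R)}{(1+4/\ell)p|U^*|}\right)\ge\frac{2}{\ell+4}\,\E|W_R|\ge\ell^3\nu .$$
Fix an $R$ for which the quantity in parentheses is at least $\ell^3\nu$. Then $|W_R|\ge\ell^3\nu$ and $e(U^*,W_R)\le(1+4/\ell)p|U^*||W_R|$. Apply Lemma~\ref{kst} with $A=W_R$, $B=U^*$ and $\eta=4/\ell$. We obtain $Y_1\subseteq W_R$ of size $\lfloor(\ell-7\log L)\nu\rfloor$ such that $U'=U^*\setminus N(Y_1)$ satisfies
$$|U'|\ge\frac n{L^2}\,e^{-\ell+7\log L-O(1)}=\Omega(L^5\nu).$$

\noindent\textbf{Step 3: making the first side too large.} By \eqref{maximum}, Lemma~\ref{kst} applies with $A=U'$, $B=W$ and $\eta=2/L^2$. Since $\eta|U'|=\Omega(L^3\nu)$, it gives $X_2\subseteq U'$ of size $\lfloor(2L^2-2L\log L)\nu\rfloor$ such that $W'=W\setminus N(X_2)$ satisfies
$$|W'|\ge|W|\,e^{-2L^2+2L\log L-O(1)}\ge\nu\,e^{L\log L-O(L)}\ge t .$$

\noindent\textbf{Step 4: the exchange.} Choose $Y_2\subseteq W'\setminus Y_1$ of size $t-|Y_1|\le(L-4\log L+O(1))\nu$, and let
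$$X=\big(X_1\setminus(R\cup N(Y_2))\big)\cup X_2,\qquad Y=Y_1\cup Y_2 .$$
The set $Y_1$ has no neighbor in $X_1\setminus R$ or in $X_2$, and $Y_2$ has no neighbor in $X_2$. Hence no edge joins $X$ to $Y$. We have $|Y|=t$. The sets $X_1$ and $X_2$ are disjoint, and each vertex of $Y_2$ has $j$ neighbors in $X_1$. Therefore
\begin{align*}
|X|&\ge s+|X_2|-r-j|Y_2|\\
&\ge\big((\ell-L^2)+(2L^2-2L\log L)-(L^2-4L\log L)-O(L)\big)\nu\\
&=(\ell+2L\log L-O(L))\nu\ge t .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ramsey}]
Let $n=\lfloor3r^t(\log t)^{11}/t\rfloor$ and $D=(1-1/r)n$. Given an $r$-coloring of $K_{n,n}$, delete the edges of a most frequent color. At most $Dn$ edges remain, and a bi-hole in the remaining graph is a monochromatic complete bipartite graph. As $t\to\infty$,
$$\frac{D\log D}{(\log\log D)^{11}}=(3+o(1))\left(1-\frac1r\right)(\log r)\,r^t\ge r^t,$$
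since $\frac32\log2>1$. Theorem~\ref{alln} with $\e=1/r$ now gives a bi-hole of size $t$.
\end{proof}

\section{Balanced colorings of bipartite graphs}

We deduce Theorem~\ref{color} from two claims, which are proved in the next section. As in \cite{Ch}, we color most of the vertices first and then spend a few new colors on the rest. Here the first stage removes one bi-hole at a time and tracks only the average degree, in the spirit of Shearer's argument for triangle-free graphs \cite{Sh}.

\begin{proof}[Proof of Theorem~\ref{color}]
Let $\D$ be large, and put
$$\ell=\log \D,\qquad L=\log\ell,\qquad K=\lceil\ell^3\rceil,\qquad \gamma=\ell+\Big(\frac12-\frac\e2\Big)L^2 .$$

\begin{claim}\label{extract}
Let $H$ be an induced subgraph of $G$ with $m\ge n/\ell^2$ vertices on each side and $dm$ edges. Then $H$ has a bi-hole of some size $k$, with $1\le k\le m/2$, whose vertices meet at least $k(d-6\D/K)+\gamma m$ edges of $H$.
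\end{claim}

After this bi-hole is deleted from $H$, the average degree is at most
$$\frac{dm-k(d-6\D/K)-\gamma m}{m-k}\le d-\gamma+\frac{12\D}{K}\cdot\frac km .$$
Starting from $G$, we remove such bi-holes until fewer than $n/\ell^2$ vertices remain on each side. At least $n/(2\ell^2)$ vertices then remain on each side. Since $\frac km\le\log\frac m{m-k}$, the ratios $k/m$ over all steps sum to at most $\log(2\ell^2)\le\ell/12$. The average degree starts at no more than $\D$ and stays nonnegative. So the number $q$ of bi-holes removed satisfies $q\gamma\le \D+\D/\ell^2$.

\begin{claim}\label{absorb}
If $q$ disjoint bi-holes of $G$ cover all but at most $n/\ell^2$ vertices on each side, then $\chi_B(G)\le q+10\D/\ell^2$.
\end{claim}

Using $\gamma\le2\ell$, we conclude that
$$\chi_B(G)\le\frac{\D}{\gamma}+\frac{11\D}{\ell^2}\le\frac{\D}{\gamma}+\frac{\e L^2\D}{2\gamma^2}\le\frac{\D}{\gamma-\e L^2/2},$$
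which is the required bound.
\end{proof}

\section{Proofs of intermediate claims}

We keep the notation of Section~5.

\begin{proof}[Proof of Claim~\ref{extract}]
Let $w=\lfloor m/K\rfloor$. List the vertices on the first side of $H$ in nondecreasing order of degree in $H$. Cut the list into consecutive sets $U_1,\ldots,U_K$ of size $w$, leaving fewer than $K$ vertices at the end. Let $a_i$ be the least degree in $U_i$. Define $V_1,\ldots,V_K$ and $b_1,\ldots,b_K$ in the same way on the second side.

The degrees in $U_i$ are at most $a_{i+1}$ for $i<K$, and all degrees are at most $\D$. Hence $dm\le w\sum_{i=1}^Ka_i+w\D+K\D$. As $m$ is much larger than $K^2$, this gives
$$\frac1K\sum_{i}a_i\ge d-\frac{2\D}K,\qquad\text{and likewise}\qquad\frac1K\sum_{j}b_j\ge d-\frac{2\D}K .$$
Put $p_{ij}=e(U_i,V_j)/w^2$. Then
$$\frac1{K^2}\sum_{i,j}mp_{ij}\le d\left(\frac m{Kw}\right)^2\le d+\frac{\D}{K}.$$
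By averaging, some pair $(i,j)$ satisfies $a_i+b_j-mp_{ij}\ge d-5\D/K$. With $\rho=p_{ij}+\D/(Km)$, this becomes
\begin{equation}\label{pair}
a_i+b_j\ge d-\frac{6\D}K+m\rho .
\end{equation}

Let $D=\rho w$. The graph between $U_i$ and $V_j$ has at most $Dw$ edges, and $\D/(2K^2)\le D\le2\D$. In particular, $\log D\ge\ell-7L$ and $\log\log D\ge L-1$. Also $w\ge n/(2K\ell^2)\ge D^{3(\log\log D)^2}$. Theorem~\ref{main}, applied with $\e/4$, gives a bi-hole in this graph of size
$$k\ge\frac{\ell-7L+(\frac12-\frac\e4)(L-1)^2}{\rho}\ge\frac\gamma\rho .$$
Clearly $1\le k\le w\le m/2$. Since the bi-hole is an independent set, its vertices meet at least $k(a_i+b_j)$ edges of $H$. The claim follows from \eqref{pair}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{absorb}]
Give each of the $q$ bi-holes its own color, and match its vertices in $U$ arbitrarily with its vertices in $V$. This produces at least $n-n/\ell^2$ pairs. Removing any of these pairs from their color classes leaves the classes balanced.

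The numbers of uncolored vertices on the two sides are equal. Partition these vertices into sets $S_1,\ldots,S_h\subseteq U$ and $T_1,\ldots,T_h\subseteq V$, where $|S_i|=|T_i|\le n/(4\D)$ and $h\le5\D/\ell^2$. For each $i$ in turn, choose $|S_i|$ pairs $(u,v)$ that were not chosen before and that satisfy $u\notin N(T_i)$ and $v\notin N(S_i)$. This is possible, because the last two conditions exclude at most $n/2$ pairs and at most $n/\ell^2$ pairs are ever chosen.

Give one new color to $S_i$ together with the chosen vertices $v$, and another to $T_i$ together with the chosen vertices $u$. Both new classes are bi-holes. In the end every vertex is colored, and at most $q+2h$ colors are used.
\end{proof}

\section{Concluding remarks}

The main open question is the leading constant. Does every large balanced bipartite graph of average degree $D$ have a bi-hole of size $(2-o(1))\frac{\log D}{D}n$, as a random one does? We have not been able to prove or disprove this, or even to reach $(1+c)\frac{\log D}{D}n$ for a fixed $c>0$. Perkins and Wang \cite{PW} showed that local and low-degree algorithms cannot reach the latter size in sparse random bipartite graphs. Once its pools and biases are fixed, the procedure of Section~3 is local, so an argument of a different kind appears to be necessary.

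The result of \cite{PW} determines what local algorithms achieve to first order only. It would be interesting to know whether the term $\frac12(\log\log D)^2$ is the best possible for such algorithms.

Finally, Theorem~\ref{main} uses the lower bound on $n$ only for rounding and in Claim~\ref{sizes}, where it ensures that $X$ and $Y$ are large at the same time. We do not know whether the term $\log\log D$ in Theorem~\ref{alln} can be replaced by $c(\log\log D)^2$ at every density. A positive answer would give $b_2(t)\le2^te^{-\Omega(\log^2t)}$.

\end{document}
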